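\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\A{\mathbb A}
\def\g{\mathfrak g}
\def\mm{\mathfrak m}
\def\pp{\mathfrak p}
\def\sP{\mathsf p}
\def\sE{\mathsf e}
\def\sW{\mathsf w}
\def\Sym{\mathrm{Sym}}
\def\AO{\mathcal{AO}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator*{\lcm}{lcm}

\begin{document}

\title[The Evseev--Tsuchioka conjecture and the Andrews--Olsson identity]
{The Evseev--Tsuchioka conjecture and a matrix form of the Andrews--Olsson identity}
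\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The identities of Glaisher and Andrews--Olsson give the sizes of the Gram matrices of the Shapovalov form on the basic modules of types $A^{(1)}_n$ and $A^{(2)}_{2n}$. We diagonalize these matrices over $\Z[q,q^{-1}]$. In type $A^{(1)}_n$ this proves the conjecture of Evseev and Tsuchioka on the graded Cartan invariants of symmetric groups and Hecke algebras. In type $A^{(2)}_{2n}$ it gives the spin counterpart, in which one side of the Andrews--Olsson identity labels the matrix and the other side labels its invariants. Moreover, we show that in the simply-laced types a diagonal form exists for all weights exactly for $A^{(1)}_n$, $D^{(1)}_{2n}$ and $E^{(1)}_8$.
\end{abstract}

\maketitle

\section*{Introduction}

For a partition $\lambda=(\lambda_1,\lambda_2,\ldots)$, padded with zeros, let $|\lambda|$ be its size, $l(\lambda)$ the number of its nonzero parts, and $m_k(\lambda)$ the multiplicity of the part $k$. Fix an integer $h\ge2$. Each of the following two theorems trades a difference condition for a congruence condition.

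\medskip
\noindent\textbf{Theorem} (Glaisher). The partitions of $m$ with $\lambda_i-\lambda_{i+1}<h$ for all $i$ are as many as the partitions of $m$ with no part divisible by $h$.

\medskip
\noindent\textbf{Theorem} (Andrews--Olsson \cite{AO}). Let $\AO_1[m]$ consist of the partitions of $m$ in which only multiples of $h$ repeat and $\lambda_i-\lambda_{i+1}\le h$, with strict inequality if $h\mid\lambda_i$. Let $\AO_2[m]$ consist of the partitions of $m$ into distinct parts not divisible by $h$. Then $|\AO_1[m]|=|\AO_2[m]|$.
\medskip

Both theorems are statements about the basic module $V(\Lambda_0)$ of a quantum affine algebra $U_q(\g)$. The partitions with difference conditions label its canonical basis, in type $A^{(1)}_{h-1}$ for the first theorem \cite{MM} and in type $A^{(2)}_{h-1}$, with $h$ odd, for the second \cite{Kang}. Oh \cite{Oh} used Young walls to carry the second theorem, together with Bessenrodt's bijection \cite{B91}, to further classical types. For recent identities at higher level see \cite{Han}.

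Representation theory ties the two sides together more closely than a count does. For $h$ prime, the first family in Glaisher's theorem labels the rows and columns of the Cartan matrix of $\mathbb F_h\mathfrak S_m$. By a theorem of Brauer and Nesbitt, the second family labels its elementary divisors. K\"ulshammer, Olsson and Robinson \cite{KOR} conjectured a version of this for every $h$. The matrix in their conjecture is equivalent to the Gram matrix of the Shapovalov form on $V(\Lambda_0)$ at $q=1$. After work of Brundan--Kleshchev \cite{BK02}, Hill \cite{Hill} and Bessenrodt--Hill \cite{BH}, the conjecture was proved by Evseev \cite{Ev}.

When $q$ is kept, the Gram matrix $C_\mu$ of a weight space becomes the \emph{graded} Cartan matrix of a block \cite{BK09}. Its entries lie in $\A=\Z[q,q^{-1}]$. For square matrices over a commutative ring, write $X\sim Y$ if $Y=PXQ$ with $P,Q$ invertible over that ring. Since $\A$ is not a principal ideal domain, a matrix over $\A$ need not be equivalent to a diagonal one. The determinant of $C_\mu$ was found by Tsuchioka \cite{Ts}. Following earlier proposals in \cite{ASY,Ts}, Evseev and Tsuchioka \cite{ET} conjectured an explicit diagonal form over $\A$ in type $A^{(1)}_{h-1}$. They verified its consequences over $\Q[q,q^{-1}]$ and under the specializations of $q$ to nonzero rational numbers.

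In this paper we prove their conjecture, establish its analogue in the Andrews--Olsson type $A^{(2)}_{2n}$, and decide the same question in every simply-laced type. One formula describes all the invariants. For a product $a(t)$ of distinct cyclotomic polynomials $\Phi_c(t)$, put
\begin{equation}\label{eq:I}
a_{k,j}(t)=\lcm_{u\mid j}\ \gcd_{v\mid k}\ a(t^{uv}),
\qquad
I_a(\lambda)=\prod_{k\ge1}\prod_{j=1}^{m_k(\lambda)}a_{k,j}(t),
\end{equation}
where $\gcd$ and $\lcm$ are taken monic. In the types considered, each weight of $V(\Lambda_0)$ is conjugate under the Weyl group to $\Lambda_0-d\delta$ for a unique $d\ge0$, which we call its \emph{depth}.

\begin{mainthm}\hfill
\begin{enumerate}
\item Let $\g$, $t$ and the $n$-tuple $(a^{(1)},\ldots,a^{(n)})$ be given by the table below. For every weight $\mu$ of depth $d$,
\[
C_\mu\sim\diag\bigl(I_{a^{(1)}}(\lambda^{(1)})\cdots I_{a^{(n)}}(\lambda^{(n)})\bigr)
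\quad\text{over }\Z[q,q^{-1}],
\]
where $(\lambda^{(1)},\ldots,\lambda^{(n)})$ runs over the $n$-tuples of partitions of total size $d$.
\item In types $D^{(1)}_n$ with $n\ge5$ odd, $E^{(1)}_6$ and $E^{(1)}_7$, some $C_\mu$ is not equivalent to any diagonal matrix over $\Z[q,q^{-1}]$.
\end{enumerate}
\end{mainthm}

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
Type & $t$ & $(a^{(1)},\ldots,a^{(n)})$\\ \hline
$A^{(1)}_n$ & $q^2$ & $\bigl((1-t^{n+1})/(1-t),\,1,\ldots,1\bigr)$\\ \hline
$A^{(2)}_{2n}$ & $-q^2$ & $\bigl((1+t^{2n+1})/(1+t),\,1,\ldots,1\bigr)$\\ \hline
$D^{(1)}_n$, $n$ even & $q^2$ & $\bigl(1+t^{n-1},\,1+t,\,1,\ldots,1\bigr)$\\ \hline
$E^{(1)}_8$ & $q^2$ & $\bigl(\Phi_{30}(t),\,1,\ldots,1\bigr)$\\ \hline
\end{tabular}
\end{center}

\medskip

The first row is the Evseev--Tsuchioka conjecture (Corollary \ref{cor:ET}). The second row lifts the Andrews--Olsson identity to an equivalence of matrices (Corollary \ref{cor:AO}). Setting $q=1$ gives a new proof of Evseev's theorem, together with a spin version of it (Corollary \ref{cor:KOR}). The other non-simply-laced types are not treated here.

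We first identify $C_\mu$ with a plethystic substitution on symmetric functions (Section \ref{sec:reduction}). This step follows \cite{BK02,Hill,Ts}, and in the untwisted types it is known. The main work is to diagonalize the substitution (Section \ref{sec:diag}). At each maximal ideal we construct a diagonalizing basis by iterating a Frobenius lift. All these local bases are triangular, over their residue fields, with respect to one global basis, and this allows us to glue them. Sections \ref{sec:invariants} and \ref{sec:negative} complete the proofs of the two parts of the Main Theorem.

\section{The quantum affine algebras}\label{sec:qaa}

Let $\g$ be of type $A^{(1)}_n$, $D^{(1)}_n$, $E^{(1)}_n$ or $A^{(2)}_{2n}$, with simple roots $\alpha_0,\ldots,\alpha_n$ numbered as in \cite{Kac} and null root $\delta$. In type $A^{(2)}_{2n}$ the root $\alpha_0$ is the shortest. Normalize the invariant form by $(\alpha_0,\alpha_0)=2$, and put
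\[
q_i=q^{(\alpha_i,\alpha_i)/2},\qquad
\epsilon=(\Lambda_0,\delta)=
\begin{cases}2&\text{in type }A^{(2)}_{2n},\\ 1&\text{otherwise.}\end{cases}
\]
Let $U_q(\g)$ be the quantum affine algebra over $\Q(q)$, with Chevalley generators $e_i,f_i$. Let $U^-_\A$ be the $\A$-subalgebra generated by the divided powers $f_i^{(r)}$. We write $\Omega$ for the ring anti-involution that exchanges $e_i$ with $f_i$ and inverts $q$ and the Cartan generators.

Let $V=V(\Lambda_0)$, with highest weight vector $v_0$. The lattice $V_\A=U^-_\A v_0$ is stable under all $e_i^{(r)}$ and $f_i^{(r)}$. The bar involution of $V$ fixes $v_0$, commutes with $e_i$ and $f_i$, and inverts $q$.

\begin{definition}
The \emph{Shapovalov form} is the symmetric bilinear form on $V$ with $(v_0,v_0)=1$ and $(e_ix,y)=(x,f_iy)$. We denote by $C_\mu$ its Gram matrix in the canonical basis of $V_\mu$.
\end{definition}

In the untwisted types, let $\Gamma$ be the finite Dynkin diagram on the vertices $1,\ldots,n$. In type $A^{(2)}_{2n}$, let $\Gamma$ be the path on $0,\ldots,n-1$ with a loop at $0$. Let $J$ be the adjacency matrix of $\Gamma$, the loop contributing $J_{00}=1$. For $i,j\in\Gamma$ and $k\ge1$, set
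\[
\kappa_{i,k}=\frac{q^{\epsilon k}-q^{-\epsilon k}}{q_i-q_i^{-1}},\qquad
c^{(k)}_{ij}=
\begin{cases}
q^{\epsilon k}+q^{-\epsilon k}+(-1)^{k-1}J_{ii}&\text{if }i=j,\\
-J_{ij}&\text{if }i\ne j.
\end{cases}
\]
We use the following known results.

\begin{itemize}
\item[(V1)] \cite[Chapter 12]{Kac} Every weight of $V$ is conjugate to a unique $\Lambda_0-d\delta$ with $d\ge0$. Its multiplicity is the number of $n$-tuples of partitions of total size $d$.

\item[(V2)] \cite{Kas,Lus} The canonical basis is a bar-invariant $\A$-basis of $V_\A$, and it is almost orthonormal. For $\mu$ of depth $d$, the latter means
\[
q^{\epsilon d}C_\mu\in 1+q\Mat(\Z[q]).
\]

\item[(V3)] \cite{Beck,Da} There are mutually commuting imaginary root vectors $H_{i,k}$ $(i\in\Gamma,\ k\ge1)$ of weight $k\delta$ such that, with $H_{i,-k}=\Omega(H_{i,k})$,
\[
[H_{i,k},H_{j,-l}]=\delta_{kl}\,\frac{\kappa_{i,k}\,\kappa_{j,k}}{k}\,c^{(k)}_{ij}\qquad\text{on }V.
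\]
This is Drinfeld's Heisenberg relation, with the central element acting by $q^\epsilon$.

\item[(V4)] \cite{BCP,Ak}, \cite[Section 3]{BN} All coefficients of the series $\exp\bigl(\sum_{k\ge1}H_{i,-k}z^k/\kappa_{i,k}\bigr)$ belong to $U^-_\A$.
\end{itemize}

\begin{lemma}\label{lem:weyl}
The equivalence class of $C_\mu$ over $\A$ depends only on the depth of $\mu$.
\end{lemma}

\begin{proof}
The matrix $C_\mu$ represents the inclusion of $V_\A$ in its dual lattice, in weight $\mu$. Both lattices are stable under the divided powers, hence under Lusztig's braid operators and their inverses \cite[Chapter 5]{Lus}. These operators identify the inclusions in weights $\mu$ and $s_i\mu$.
\end{proof}

\begin{remark}\label{rem:cat}
Over any field, $C_\mu$ is equivalent to the graded Cartan matrix of the cyclotomic quiver Hecke algebra $R^{\Lambda_0}(\Lambda_0-\mu)$ \cite{KK}. In type $A^{(1)}_{h-1}$ these algebras are the blocks of symmetric groups and Hecke algebras in quantum characteristic $h$, and the depth is the $h$-weight of the block \cite{BK09}. In type $A^{(2)}_{h-1}$ the same two lattices are categorified by cyclotomic quiver Hecke superalgebras \cite{KKO}. For $h$ prime, these govern the spin blocks of symmetric groups in characteristic $h$ \cite{KKT}.
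\end{remark}

\section{Symmetric functions and the Shapovalov form}\label{sec:reduction}

\subsection{Plethystic substitutions}
Let $\Sym=\bigoplus_d\Sym^d$ be the ring of symmetric functions over $\Z$ in variables $X_1,X_2,\ldots$, with power sums $\sP_k$ and elementary functions $\sE_k$ \cite{Mac}. Put $R=\Z[t,t^{-1}]$ and $\Sym_R=R\otimes\Sym$.

For $a=\sum_jn_jt^j\in R$, define an $R$-algebra endomorphism of $\Sym_R$ by
\[
\psi_a(\sP_k)=a(t^k)\,\sP_k .
\]
It does preserve $\Sym_R$, since it sends $E(z)=\sum_k\sE_kz^k$ to $\prod_jE(t^jz)^{n_j}$. In the same way, a matrix $K\in\Mat_n(R)$ defines an endomorphism of $\Sym_R^{\otimes n}$ by
\[
\psi_K\bigl(\sP^{(j)}_k\bigr)=\sum_iK_{ij}(t^k)\,\sP^{(i)}_k,
\]
where the superscript indicates the tensor factor. We have $\psi_{KK'}=\psi_K\psi_{K'}$, and therefore
\begin{equation}\label{eq:functor}
K\sim K'\quad\Longrightarrow\quad \psi_K\sim\psi_{K'}\ \text{ in every degree.}
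\end{equation}
We keep this notation when the variable has a name other than $t$.

\subsection{Reduction to a substitution}
Let
\[
K(s)=(s+s^{-1})1-J\in\Mat_n(\Z[s,s^{-1}]).
\]
We specialize $s$ to $q$ in the untwisted types and to $-q^2$ in type $A^{(2)}_{2n}$. The untwisted case of the next proposition goes back to \cite{CJ,Ts}.

\begin{proposition}\label{prop:reduction}
If $\mu$ has depth $d$, then $C_\mu$ is equivalent over $\A$ to the specialization of $\psi_K$ in degree $d$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:weyl} we may take $\mu=\Lambda_0-d\delta$. In type $A^{(2)}_{2n}$, replace $H_{i,\pm k}$ by $(-1)^{ik}H_{i,\pm k}$. This preserves (V4) and turns the matrix $c^{(k)}$ into $(-1)^kK(s^k)$. In the other types $c^{(k)}=K(s^k)$ already.

By (V4), the assignment $\sP^{(i)}_k\mapsto kH_{i,-k}/\kappa_{i,k}$ defines a ring homomorphism $\iota\colon\Sym^{\otimes n}\to U^-_\A$. Let $g_1,\ldots,g_N$ be the tensor products of Schur functions of total degree $d$, and put $y_j=\iota(g_j)v_0$. The matrix $P$ expressing the $y_j$ in the canonical basis has entries in $\A$, and it is square by (V1). Set
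\[
G=\bigl((\overline{y_i},y_j)\bigr)_{i,j}=\overline P^{\,\mathrm{tr}}C_\mu P .
\]
We have $(\overline{y_i},y_j)=(v_0,\Omega(\iota(g_i))\iota(g_j)v_0)$. By (V3), the operator $\Omega(\iota(\sP_k^{(i)}))$ acts on $\iota(g)v_0$ by applying the derivation $\sum_jkc^{(k)}_{ij}\,\partial/\partial\sP^{(j)}_k$ to $g$. For the Hall inner product, the $g_i$ are orthonormal and $k\,\partial/\partial\sP_k^{(i)}$ is adjoint to multiplication by $\sP_k^{(i)}$. Hence $G$ is the matrix in degree $d$ of the algebra endomorphism
\[
\sP^{(j)}_k\longmapsto\sum_ic^{(k)}_{ij}\,\sP^{(i)}_k .
\]
Up to an overall sign, this is the specialization of $\psi_K$.

It remains to show that $P$ is invertible. Since $q^{\epsilon k}c^{(k)}\in1+q\Mat(\Z[q])$, a computation in the power sum basis gives $q^{\epsilon dN}\det G\in1+q\Z[q]$. By (V2) the same holds for $\det C_\mu$. Thus the Laurent polynomial $\overline{\det P}\cdot\det P$ lies in $1+q\Z[q]$. It is bar-invariant, so it equals $1$.
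\end{proof}

\begin{proposition}\label{prop:K}
Over $\Z[s,s^{-1}]$ we have
\[
K\sim
\begin{cases}
\diag(1+s^{2n-2},\,1+s^2,\,1,\ldots,1)&\text{in type $D_n^{(1)}$ with $n$ even},\\
\diag(\det K,\,1,\ldots,1)&\text{otherwise}.
\end{cases}
\]
The polynomial $s^n\det K$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c||c|c|}\hline
$A^{(1)}_n$ & $(1-s^{2n+2})/(1-s^2)$ & $E^{(1)}_6$ & $\Phi_3(s^2)\Phi_{12}(s^2)$\\ \hline
$A^{(2)}_{2n}$ & $(1+s^{2n+1})/(1+s)$ & $E^{(1)}_7$ & $\Phi_2(s^2)\Phi_{18}(s^2)$\\ \hline
$D^{(1)}_n$ & $(1+s^2)(1+s^{2n-2})$ & $E^{(1)}_8$ & $\Phi_{30}(s^2)$\\ \hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
The determinants follow by expanding along a leaf. In the untwisted types they are the Coxeter polynomials in $s^2$.

Regard the vertices of $\Gamma$ as a basis of $\Z^n$. On a cyclic $\Z[J]$-summand of $\Z^n$, the operator $J$ has a companion matrix. The corresponding block of $K$ is then equivalent to a diagonal matrix with at most one entry different from $1$.

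If $\Gamma$ is a path, with or without a loop, an end vertex generates $\Z^n$. In type $E$, let $x$ be the arm of length one, and let $y_1,y_2$ be an arm of length two, numbered from the branch vertex. The end of the third arm generates that arm and the branch vertex, and then successively $x+y_1$, $y_2$, $y_1$ and $x$.

In type $D$, let $x,x'$ be two leaves adjacent to the branch vertex $y_0$, and let $y_1,\ldots,y_{n-3}$ be the remaining arm. Then $x$ generates
\[
x,\quad y_0,\quad x'+y_1,\quad y_2,\quad y_1+y_3,\quad y_4,\quad y_3+y_5,\quad\ldots.
\]
For odd $n$ this list ends with $y_{n-3},\,y_{n-4}$ and spans $\Z^n$. For even $n$ it spans a submodule of rank $n-1$. That submodule has the complement $\Z(x-x')$, on which $J=0$.
\end{proof}

\section{Diagonalization of plethystic substitutions}\label{sec:diag}

\begin{definition}
A monic divisor $a(t)\in\Z[t]$ of $t^\ell-1$ is \emph{admissible of period $\ell$} if it has the following property: whenever $\omega^\ell=1$ and some power of $\omega$ is a root of $a$, then $\omega$ is a root of $a$.
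\end{definition}

\begin{example}\label{ex:adm}
The polynomials $1$, $(1-t^\ell)/(1-t)$ and $\Phi_\ell(t)$ are admissible of period $\ell$. The polynomial $1+t^h$ is admissible of period $2h$, and so is $(1+t^h)/(1+t)$ for odd $h$.
\end{example}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:pleth}
Let $a$ be admissible. For every $d\ge0$, the restriction of $\psi_a$ to $\Sym^d_R$ is equivalent over $R$ to $\diag\bigl(I_a(\lambda)\bigr)_{|\lambda|=d}$.
\end{theorem}

We fix $a$ and $\ell$, and write $\psi=\psi_a$ and $I=I_a$.

\subsection{The determinant}
For $c\ge1$, let $\zeta$ be a primitive $c$th root of unity. Let $r(c)=c/\gcd(c,\ell)$ be the order of $\zeta^\ell$. Then $\omega=\zeta^{r(c)}$ has order $\gcd(c,\ell)$. Put
\[
S(c)=\{k\ge1\mid a(\omega^k)=0\}.
\]
By admissibility, $S(c)$ contains all divisors of its elements. For the same reason, $S(c)\subseteq S(c')$ whenever $\gcd(c,\ell)$ divides $\gcd(c',\ell)$. Every root of $a$ is an $\ell$th root of unity, so
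\begin{equation}\label{eq:roots}
\Phi_c\mid a(t^k)\iff k\in r(c)S(c).
\end{equation}
Note also that each $a(t^k)$ is a product of distinct cyclotomic polynomials.

\begin{lemma}\label{lem:det}
We have $\Phi_c\mid a_{k,j}$ if and only if $r(c)\mid j$ and $k\in S(c)$. Consequently, the exponent of $\Phi_c$ in $I(\lambda)$ is
\begin{equation}\label{eq:exponent}
\sum_{k\in S(c)}\lfloor m_k(\lambda)/r(c)\rfloor ,
\end{equation}
and the determinant of $\psi$ in degree $d$ is $\prod_{|\lambda|=d}I(\lambda)$.
\end{lemma}

\begin{proof}
Write $r=r(c)$ and $S=S(c)$. Suppose that $u\mid j$ and $uv\in rS$ for all $v\mid k$. Taking $v=1$ gives $r\mid u$, and taking $v=k$ then gives $k\in S$. For the converse take $u=r$. This proves the first assertion and \eqref{eq:exponent}.

The power sum products $\sP_\lambda$ are eigenvectors of $\psi$. By \eqref{eq:roots}, the exponent of $\Phi_c$ in the determinant is $\sum_{|\lambda|=d}\sum_{k\in S}m_{rk}(\lambda)$. Now
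\[
\sum_{|\lambda|=d}m_{rk}(\lambda)=\sum_{j\ge1}\#\{\nu\mid|\nu|=d-jrk\}=\sum_{|\lambda|=d}\lfloor m_k(\lambda)/r\rfloor .
\]
The first equality removes $j$ parts equal to $rk$, and the second adds $jr$ parts equal to $k$.
\end{proof}

It is therefore enough to find a basis $(x_\lambda)$ of $\Sym^d_R$ with $\psi(x_\lambda)$ divisible by $I(\lambda)$. The quotients $\psi(x_\lambda)/I(\lambda)$ then form a basis automatically.

\subsection{A reference basis}
Let $\varphi_r$ be the ring endomorphism of $\Sym_R$ given by $t\mapsto t^r$ and $X_i\mapsto X_i^r$. It commutes with $\psi$, as one checks on $t$ and on the power sums. For a prime $p$ we have $\varphi_p(f)\equiv f^p$ modulo $p\,\Sym_R$.

Define the Witt coordinates $\sW_k\in\Sym^k$ by
\[
\sum_{k\ge0}\sE_kz^k=\prod_{k\ge1}(1+\sW_kz^k).
\]
Expanding the product gives the first property below, and taking logarithms gives the second.
\begin{itemize}
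\item[(W1)] $\sW_k-\sE_k$ is an integer combination of products of at least two $\sE_j$ with $j\ge1$.
\item[(W2)] $\sW_k$ is a rational polynomial without constant term in the $\sP_v$ with $v\mid k$.
\end{itemize}
By (W2) and \eqref{eq:roots}, if $k\in S(c)$ then $\psi(\varphi_{r(c)}(\sW_k))$ vanishes at the roots of $\Phi_c$. Since $\Phi_c$ is monic, we obtain
\begin{equation}\label{eq:vanish}
\psi\bigl(\varphi_{r(c)}(\sW_k)\bigr)\in\Phi_c\,\Sym_R\qquad\text{for }k\in S(c).
\end{equation}

Using Gaussian multinomial coefficients in base $t^\ell$, set
\[
G_m=\sum_{j_1+j_2+\cdots=m}\begin{bmatrix}m\\ j_1,j_2,\ldots\end{bmatrix}_{t^\ell}X_1^{j_1}X_2^{j_2}\cdots,
\qquad
B_\lambda=\prod_{k\ge1}G_{m_k(\lambda)}[\sE_k].
\]
Here $G_m[\sE_k]$ is obtained by substituting the monomials of $\sE_k$ for the variables of $G_m$. The lexicographically leading term of $B_\lambda$ is $\prod_k(X_1\cdots X_k)^{m_k(\lambda)}$, with coefficient $1$. Hence the $B_\lambda$ form an $R$-basis of $\Sym_R$.

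\begin{lemma}\label{lem:tri}
Let $\pp$ be a prime ideal of $R$ such that $t^\ell$ has finite order $r$ modulo $\pp$. Write $m_k(\lambda)=rm'_k+m''_k$ with $0\le m''_k<r$. Then, modulo $\pp$,
\begin{equation}\label{eq:Y}
Y_{\lambda,r}:=\prod_{k\ge1}\varphi_r(\sW_k)^{m'_k}\,G_{m''_k}[\sE_k]
\end{equation}
equals $B_\lambda$ plus a linear combination of the $B_\nu$ with $l(\nu)>l(\lambda)$.
\end{lemma}

\begin{proof}
We have $\Phi_r(t^\ell)\in\pp$. So the $q$-Lucas theorem gives $G_{rm'+m''}\equiv\sP_r^{m'}G_{m''}$ for $0\le m''<r$. In particular $\sP_rG_m\equiv G_{m+r}$ for all $m$. Substituting $\sE_j$ yields
\[
\varphi_r(\sE_j)\,B_\nu\equiv B_{\nu\cup(j^r)}\pmod{\pp}.
\]
Now expand each $\varphi_r(\sW_k)$ by (W1). Choosing the term $\varphi_r(\sE_k)$ in every factor produces $B_\lambda$. Any other choice has more factors $\varphi_r(\sE_j)$, and so produces a longer partition.
\end{proof}

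\subsection{Local bases}

\begin{proposition}\label{prop:local}
Let $\pp$ be a maximal ideal of $R$, or the ideal generated by a cyclotomic polynomial. For each $\lambda$ there is $x_\lambda\in R_\pp\otimes\Sym^{|\lambda|}$ such that
\begin{enumerate}
\item $\psi(x_\lambda)$ is divisible by $I(\lambda)$ in $R_\pp\otimes\Sym$;
\item modulo $\pp$, the element $x_\lambda$ equals $B_\lambda$ plus a combination of the $B_\nu$ with $l(\nu)>l(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\pp=(\Phi_c)$ take $x_\lambda=Y_{\lambda,r(c)}$, and apply \eqref{eq:exponent}, \eqref{eq:vanish} and Lemma \ref{lem:tri}.

Now let $\pp$ be maximal. Its residue field is finite, of some characteristic $p$. Let $c$ be the order of $t$ in this field, so that $r=r(c)$ is the order of $t^\ell$. The cyclotomic polynomials lying in $\pp$ are
\[
\pi_i=\Phi_{cp^i}\qquad(i\ge0).
\]
Let $p^b$ be the exact power of $p$ dividing $\ell$. Then $r(cp^i)=rp^{\max(0,i-b)}$. The sets $S(cp^i)$ increase with $i$ and are constant for $i\ge b$.

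Fix $k$, and for $e\ge0$ put
\[
D_e=\prod_{i:\ k\in S(cp^i)}\pi_i^{\lfloor p^{e-\max(0,i-b)}\rfloor}.
\]
We claim that there are $\gamma_e\in\Sym_R^{krp^e}$ and $u_e\in R\setminus\pp$ with
\begin{equation}\label{eq:claim}
\psi(\gamma_e)\in D_e\,\Sym_R,\qquad
\gamma_e\equiv u_e\,\varphi_r(\sW_k)^{p^e}\pmod{\pp}.
\end{equation}

If $k\notin S(cp^b)$, then $D_e=1$ and the claim is trivial. Otherwise there is $i_0\le b$ such that $k\in S(cp^i)$ exactly for $i\ge i_0$. Then $D_0=\pi_{i_0}\cdots\pi_b$, and $\gamma_0=\varphi_r(\sW_k)$ satisfies the claim by \eqref{eq:vanish}.

Suppose that $\gamma_e$ has been constructed, and put $\pi=\pi_{b+e+1}$. We have
\begin{equation}\label{eq:twoways}
D_{e+1}=\pi\,D_e^p=\sigma\,\varphi_p(D_e)\qquad\text{for some }\sigma\in\pi_b\,\Z[t].
\end{equation}
The first equality is immediate. For the second, use $\varphi_p(\pi_0)=\pi_0\pi_1$ and $\varphi_p(\pi_i)=\pi_{i+1}$ for $i\ge1$. If $i>b$ or $i<i_0$, then $\pi_i$ has the same exponent in $D_{e+1}$ and in $\varphi_p(D_e)$. If $i_0\le i\le b$, its exponent is $p^{e+1}$ in the former and at most $p^e$ in the latter.

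Reducing \eqref{eq:twoways} modulo $p$ shows that $u=(\pi-\sigma)/p$ belongs to $\Z[t]$. We check that $u\notin\pp$. Write $\Phi_p(t^{cp^{b+e}})=\pi\rho$ with $\rho\in\Z[t]$. The left side is congruent to $p$ modulo $\pi_b$. Hence
\[
pu\rho=(\pi-\sigma)\rho\equiv p\pmod{\pi_b}.
\]
The ring $R/(\pi_b)$ is torsion-free, so $u\rho\equiv1$ modulo $\pi_b$, and $u\notin\pp$.

Now define
\begin{equation}\label{eq:step}
\gamma_{e+1}=\frac{\pi\gamma_e^p-\sigma\varphi_p(\gamma_e)}{p}
=u\,\gamma_e^p+\sigma\,\frac{\gamma_e^p-\varphi_p(\gamma_e)}{p}.
\end{equation}
The second expression shows that $\gamma_{e+1}\in\Sym_R$ and that $\gamma_{e+1}\equiv u\gamma_e^p$ modulo $\pp$. Write $\psi(\gamma_e)=D_ey$. The first expression and \eqref{eq:twoways} give
\[
\psi(\gamma_{e+1})=D_{e+1}\,\frac{y^p-\varphi_p(y)}{p}\in D_{e+1}\Sym_R .
\]
This proves \eqref{eq:claim}.

Write $\gamma_{k,e}$ and $D_{k,e}$ to show the dependence on $k$. In the notation of Lemma \ref{lem:tri}, expand $m'_k=\sum_en_{k,e}p^e$ in base $p$, and set
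\[
x=\prod_{k\ge1}\Bigl(G_{m''_k}[\sE_k]\prod_{e\ge0}\gamma_{k,e}^{\,n_{k,e}}\Bigr).
\]
Then $\psi(x)$ is divisible by $\prod_{k,e}D_{k,e}^{n_{k,e}}$. The exponent of $\pi_i$ in this product is
\[
\sum_{k\in S(cp^i)}\bigl\lfloor m'_k/p^{\max(0,i-b)}\bigr\rfloor
=\sum_{k\in S(cp^i)}\bigl\lfloor m_k(\lambda)/r(cp^i)\bigr\rfloor .
\]
By \eqref{eq:exponent}, the product equals $I(\lambda)$ up to a unit of $R_\pp$. Modulo $\pp$, the element $x$ is a nonzero multiple of $Y_{\lambda,r}$. After rescaling $x$ by a unit of $R_\pp$, Lemma \ref{lem:tri} gives (2).
\end{proof}

\begin{example}
Let $a=1+t$, $\ell=2$, $\pp=(2,t-1)$ and $k=1$. Then $\gamma_0=\sE_1$ and $D_0=1+t$. In the first step $\pi=1+t^2$, $\sigma=(1+t)^2$ and $u=-t$. Thus
\[
\gamma_1=-t\,\sE_1^2+(1+t)^2\,\sE_2,\qquad
\psi(\gamma_1)=(1+t)^2(1+t^2)\,\sE_2 .
\]
\end{example}

\begin{remark}
The recursion \eqref{eq:step} is modelled on the construction of divided powers from a Frobenius lift, as in \cite{BS,Pr}. The functions $G_m$ are, up to normalization, modified Hall--Littlewood functions of a column. Their factorization at roots of unity is a special case of \cite{LLT}, which suggested the basis $B_\lambda$.
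\end{remark}

\subsection{Gluing the local bases}

\begin{proposition}\label{prop:glue}
Let $M$ be a free $R$-module with basis $b_1,\ldots,b_N$. Let $\psi$ be an endomorphism of $M$ with $\det\psi=I_1\cdots I_N\ne0$, where $I_i\in R$. Let $\Pi$ be the set of prime factors of $\det\psi$, up to units. Suppose that for every ideal $\pp$ that is maximal or equal to $(\pi)$ with $\pi\in\Pi$, there are $x_1,\ldots,x_N\in M_\pp$ with
\begin{equation}\label{eq:hyp}
\psi(x_i)\in I_iM_\pp,\qquad x_i\in b_i+\sum_{j>i}R_\pp b_j+\pp M_\pp .
\end{equation}
Then $\psi\sim\diag(I_1,\ldots,I_N)$ over $R$.
\end{proposition}

\begin{proof}
Call a family satisfying \eqref{eq:hyp} a \emph{local solution} at $\pp$. It is a basis of $M_\pp$. By the hypothesis on the determinant, so is the family $\psi(x_i)/I_i$.

For $\pi\in\Pi$, let $\nu_\pi(i)$ be the exponent of $\pi$ in $I_i$, and put
\[
L_{\pi,i}=\{x\in M_{(\pi)}\mid\psi(x)\in I_iM_{(\pi)}\}.
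\]
For a local solution at any $\pp$ containing $\pi$, we then have
\begin{equation}\label{eq:L}
L_{\pi,i}=\bigoplus_j\pi^{\max(0,\,\nu_\pi(i)-\nu_\pi(j))}R_{(\pi)}\,x_j .
\end{equation}

For $\Sigma\subseteq\Pi$, let $M_i^\Sigma$ consist of those $x\in M$ that satisfy
\[
x\in L_{\pi,i}\quad(\pi\in\Sigma),\qquad
x\in L_{\pi,i}+\pi M_{(\pi)}\quad(\pi\in\Pi\setminus\Sigma).
\]
The condition at $\pi$ asks that $x$ vanish in a module killed by a power of $\pi$. So localization at a maximal ideal $\mm$ retains exactly the conditions with $\pi\in\mm$. For a local solution at $\mm$, formula \eqref{eq:L} gives
\begin{equation}\label{eq:M}
(M^\Sigma_i)_\mm=\bigoplus_jk^\Sigma_{ij}R_\mm\,x_j,
\end{equation}
where
\[
k^\Sigma_{ij}=\prod_{\substack{\pi\in\Sigma\\ \nu_\pi(i)>\nu_\pi(j)}}\pi^{\nu_\pi(i)-\nu_\pi(j)}
\prod_{\substack{\pi\in\Pi\setminus\Sigma\\ \nu_\pi(i)>\nu_\pi(j)}}\pi .
\]

We show by induction on $|\Sigma|$ that $M$ has a basis whose $i$th vector lies in $M_i^\Sigma$ for each $i$. For $\Sigma=\Pi$ the image of the $i$th vector is divisible by $I_i$, since $R$ is factorial, and the proposition follows.

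\smallskip
\noindent\emph{Step 1: $\Sigma=\emptyset$.}
It suffices to prove that
\[
b_i\in M^\emptyset_i+\sum_{j>i}Rb_j ,
\]
because a unitriangular change of basis then does what is required. This membership can be tested at each maximal ideal $\mm$. Let $(x_j)$ be a local solution at $\mm$, and let $Q=M/\sum_{j>i}Rb_j$. The images of $x_1,\ldots,x_i$ form a basis of $Q_\mm$, so we can write $b_i=\sum_{j\le i}c_jx_j$ in $Q_\mm$. By \eqref{eq:M}, we must show that $\pi\mid c_j$ whenever $\pi\in\Pi\cap\mm$ and $\nu_\pi(j)<\nu_\pi(i)$.

Fix such a $\pi$. Let $\mathbb K$ be the fraction field of $R/(\pi)$, let $F$ be the image of $L_{\pi,i}$ in $\mathbb K\otimes Q$, and put
\[
T=\{j\le i\mid\nu_\pi(j)\ge\nu_\pi(i)\}.
\]
Take a local solution $(y_j)$ at $(\pi)$. In $\mathbb K\otimes Q$ we have $y_i=b_i$, and $y_j=0$ for $j>i$. So \eqref{eq:L}, applied to $(y_j)$, shows that $b_i\in F$ and $\dim F\le|T|$. The images of the $x_j$ with $j\in T$ are independent and lie in $F$. Hence they span $F$, and $c_j$ vanishes in $\mathbb K$ for $j\notin T$.

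\smallskip
\noindent\emph{Step 2: from $\Sigma$ to $\Sigma'=\Sigma\cup\{\pi\}$.}
Let $(z_i)$ be a basis of $M$ with $z_i\in M_i^\Sigma$. Fix $i$, and now put $T=\{j\mid\nu_\pi(j)\ge\nu_\pi(i)\}$. It suffices to prove that
\begin{equation}\label{eq:step2}
z_i\in M^{\Sigma'}_i+\sum_{j\notin T}Rz_j ,
\end{equation}
because the resulting change of basis is unitriangular when the indices are ordered by $\nu_\pi$. Again we work at a maximal ideal $\mm$. If $\pi\notin\mm$, then $(M_i^{\Sigma'})_\mm=(M_i^\Sigma)_\mm$ and \eqref{eq:step2} is clear.

Suppose $\pi\in\mm$, and let $(x_j)$ be a local solution at $\mm$. Let $\mathcal O$ be the set of matrices over $R_\mm$ whose $(j,l)$ entry is divisible by $k^\Sigma_{jl}$. It is an $R_\mm$-algebra, since $k^\Sigma_{jj}=1$ and $k^\Sigma_{jl}\mid k^\Sigma_{jm}k^\Sigma_{ml}$. By the Cayley--Hamilton theorem, it contains the inverse of each of its elements with unit determinant. The same is true for matrices indexed by $T$.

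By \eqref{eq:M}, the matrix expressing $(z_j)$ in terms of $(x_j)$ lies in $\mathcal O$. Hence $x_j=\sum_lP_{jl}z_l$ with $P\in\mathcal O$ invertible. If $j\in T$ and $l\notin T$, then $\pi\mid P_{jl}$. Thus $P$ is block triangular modulo $\mm$, and its principal submatrix $P_T$ is invertible. Consider
\[
z=\sum_{j\in T}(P_T^{-1})_{ij}\,x_j\ \in\ z_i+\sum_{l\notin T}R_\mm z_l .
\]
For $j\in T$ the coefficient $(P_T^{-1})_{ij}$ is divisible by $k^\Sigma_{ij}$, and $k^\Sigma_{ij}=k^{\Sigma'}_{ij}$. So $z\in(M_i^{\Sigma'})_\mm$ by \eqref{eq:M}. This proves \eqref{eq:step2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pleth}]
List the partitions of $d$ in order of weakly increasing length. Apply Proposition \ref{prop:glue} to $M=\Sym^d_R$, the basis $(B_\lambda)$ and the elements $I(\lambda)$. Its hypotheses hold by Lemma \ref{lem:det} and Proposition \ref{prop:local}.
\end{proof}

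\section{The graded Cartan invariants}\label{sec:invariants}

\begin{proof}[Proof of part \textup{(1)} of the Main Theorem]
Put $t=s^2$ in the untwisted types and $t=s$ in type $A^{(2)}_{2n}$. By Proposition \ref{prop:K}, we have $K\sim\diag(a^{(1)},\ldots,a^{(n)})$. By \eqref{eq:functor} and Proposition \ref{prop:reduction}, the matrix $C_\mu$ is equivalent to the specialization of $\psi_{a^{(1)}}\otimes\cdots\otimes\psi_{a^{(n)}}$ in degree $d$. Each $a^{(i)}$ is admissible by Example \ref{ex:adm}, so Theorem \ref{thm:pleth} applies to every factor.
\end{proof}

\subsection{Type $A^{(1)}_n$}
For $h\ge2$ and $k,j\ge1$, put $g=\gcd(h,k)$ and $h_k=h/g$. Let $j'$ be the largest divisor of $j$ prime to $h_k$, and define
\[
\theta_{k,j}(t)=\frac{1-t^{hj}}{1-t^{gj'}} .
\]
Up to a power of $q$, the polynomial $\theta_{k,j}(q^2)$ is the quantum integer $[h_kj/j']$ in the variable $q^{gj'}$. This is the form in which it appears in \cite{ET}.

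\begin{corollary}[The Evseev--Tsuchioka conjecture]\label{cor:ET}
Consider a block of weight $d$ of a symmetric group or of a Hecke algebra of type $A$, in quantum characteristic $h$. Its graded Cartan matrix is equivalent over $\Z[q,q^{-1}]$ to the diagonal matrix with entries
\[
\prod_{k\ge1}\ \prod_{j=1}^{m_k(\lambda^{(1)})}\theta_{k,j}(q^2),
\]
one for each $(h-1)$-tuple $(\lambda^{(1)},\ldots,\lambda^{(h-1)})$ of partitions of total size $d$.
\end{corollary}

\begin{proof}
By Remark \ref{rem:cat}, we only need $a_{k,j}=\theta_{k,j}$ for $a=(1-t^h)/(1-t)$. By Lemma \ref{lem:det}, this amounts to
\begin{equation}\label{eq:theta}
\Phi_c\mid\theta_{k,j}\iff c\mid hj\ \text{ and }\ \gcd(c,h)\nmid k .
\end{equation}
Let $c\mid hj$. We compare the conditions $\gcd(c,h)\mid k$ and $c\mid gj'$ at each prime $p$. If $p\nmid h_k$, both hold at $p$. If $p\mid h_k$, both say that the exponent of $p$ in $c$ is at most its exponent in $k$. So the two conditions are equivalent, which gives \eqref{eq:theta}.
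\end{proof}

\subsection{Type $A^{(2)}_{2n}$ and the partition identities}
Let $h=2n+1$ and $a=(1+t^h)/(1+t)$. By Lemma \ref{lem:det}, $\Phi_c$ divides $a_{k,j}$ exactly when $c$ is an even divisor of $2hj$, $k$ is odd, and $\gcd(c,h)\nmid k$. Let $j_{\mathrm{odd}}$ be the largest odd divisor of $j$. Comparison with \eqref{eq:theta} gives
\begin{equation}\label{eq:spin}
a_{k,j}=
\begin{cases}
\theta_{k,2j}/\theta_{k,j_{\mathrm{odd}}}&\text{if $k$ is odd},\\
1&\text{if $k$ is even}.
\end{cases}
\end{equation}

We now treat the types $A^{(1)}_{h-1}$ and $A^{(2)}_{h-1}$ together, with $a=a^{(1)}$ and $t$ as in the Main Theorem. In both types $\delta$ has height $h$. Let $\mathcal K$ be the set of positive integers not divisible by $h$, with the further requirement in the twisted type that they be odd. Let $C[m]$ be the direct sum of the $C_\mu$ for which $\Lambda_0-\mu$ has height $m$. In the twisted type, its rows and columns are labelled by the reduced Young walls with $m$ blocks, that is, by $\AO_1[m]$.

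\begin{corollary}\label{cor:AO}
Over $\Z[q,q^{-1}]$ we have
\[
C[m]\sim\diag\Bigl(\ \prod_{k\in\mathcal K}\ \prod_{j=1}^{\lfloor m_k(\lambda)/h\rfloor}a_{k,j}(t)\Bigr),
\]
where $\lambda$ runs over the partitions of $m$ with all parts in $\mathcal K$. In type $A^{(2)}_{h-1}$ these partitions correspond bijectively to $\AO_2[m]$, by splitting each part $2^ek$ with $k$ odd into $2^e$ parts equal to $k$.
\end{corollary}

\begin{proof}
The sizes of the matrices $C[m]$ have generating function
\[
\chi(z)=\prod_{k\in\mathcal K}(1-z^k)^{-1},
\]
the principally specialized character of $V$ (see \cite{Kac,Oh}). Record a diagonal entry $f$ by a formal symbol $\langle f\rangle$, with $\langle f\rangle\langle f'\rangle=\langle ff'\rangle$. By the Main Theorem, the entries of the diagonal forms of all $C[m]$ have generating function
\[
F(z)\prod_{k\ge1}\ \sum_{j\ge0}z^{hkj}\langle I_a(k^j)\rangle
\]
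for some $F(z)\in\Z[[z]]$. Replacing each symbol by $1$ shows that $F(z)=\chi(z)\prod_{k\ge1}(1-z^{hk})$. For $k\notin\mathcal K$ we have $I_a(k^j)=1$. So the generating function equals
\[
\prod_{k\in\mathcal K}\frac{1-z^{hk}}{1-z^k}\sum_{j\ge0}z^{hkj}\langle I_a(k^j)\rangle
=\prod_{k\in\mathcal K}\ \sum_{i\ge0}z^{ki}\langle I_a(k^{\lfloor i/h\rfloor})\rangle .
\]
The last assertion is Glaisher's bijection between strict and odd partitions. It respects divisibility by the odd number $h$.
\end{proof}

\begin{example}
Take $\g=A^{(2)}_2$ and $m=6$. Then $\AO_1[6]=\{(4,2),(3,2,1)\}$, and the canonical basis vectors are $f_1f_0^{(3)}f_1f_0v_0$ and $f_0f_1f_0^{(2)}f_1f_0v_0$. With $[3]=q^2+1+q^{-2}$, we find
\[
C[6]=\begin{pmatrix}q^4+q^{-4}&[3]\\ [3]&[3]^2\end{pmatrix}.
\]
The elements $(5,1)$ and $(4,2)$ of $\AO_2[6]$ split into $(5,1)$ and $(1^6)$. Corollary \ref{cor:AO} assigns to them the entries
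\[
1\qquad\text{and}\qquad\Phi_6(t)^2\Phi_{12}(t)=(1+q^2+q^4)^2(1-q^4+q^8).
\]
This agrees with a direct calculation, since $q^4+q^{-4}\equiv-1$ modulo $[3]$ and $\det C[6]=[3]^2(q^4-1+q^{-4})$.
\end{example}

For positive integers $x$ and $y$, let $x_{(y)}$ be the largest divisor of $x$ all of whose prime factors divide $y$.

\begin{corollary}\label{cor:KOR}
In both types, the matrix $C[m]|_{q=1}$ is equivalent over $\Z$ to the diagonal matrix with entries
\[
\prod_{k\in\mathcal K}h_k^{\lfloor m_k(\lambda)/h\rfloor}\,\bigl(\lfloor m_k(\lambda)/h\rfloor!\bigr)_{(h_k)},
\]
where $\lambda$ runs over the partitions of $m$ with all parts in $\mathcal K$.
\end{corollary}

\begin{proof}
We have $\theta_{k,j}(1)=h_k\,j_{(h_k)}$. For odd $h$, we also have $\theta_{k,2j}(-1)=\theta_{k,j}(1)$ and $\theta_{k,j_{\mathrm{odd}}}(-1)=1$. Now apply Corollary \ref{cor:AO} and \eqref{eq:spin}.
\end{proof}

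In type $A^{(1)}_{h-1}$ this is the formula conjectured in \cite{KOR} and proved in \cite{Ev}.

\section{The remaining simply-laced types}\label{sec:negative}

In this section, cyclotomic polynomials and plethystic substitutions are taken in the variable $q$. Let $\g$ be one of the types in part (2) of the Main Theorem, and put $a(q)=q^n\det K(q)$.

If $c'/c$ is a power of a prime $p$, then $\Phi_c$ and $\Phi_{c'}$ lie in a common maximal ideal of $\A$ of residue characteristic $p$. In that case we say that they are \emph{linked at $p$}. Proposition \ref{prop:K} shows that $a$ is a product of distinct cyclotomic polynomials, and that any two of them are joined by a chain of links among the factors of $a$.

\begin{proposition}\label{prop:obstruction}
Let $p$ be a prime, and let $\sigma$ be a cyclotomic polynomial linked at $p$ to a factor of $a$. Assume that $\sigma$ divides $a(q^p)$ and does not divide $a(q^k)$ for $1\le k<p$. If $C_{\Lambda_0-p\delta}$ is equivalent over $\A$ to a diagonal matrix, then
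\[
W=\frac{a(q)^p}{\gcd\bigl(a(q)^p,\,a(q^p)\bigr)}
\]
divides $p$ in the ring $\A/(\sigma)$.
\end{proposition}

\begin{proof}
By Propositions \ref{prop:reduction} and \ref{prop:K}, the matrix is equivalent to a direct sum $\psi$ of copies of $\psi_a$ in degrees at most $p$. Degree $p$ occurs exactly once. Suppose that $\psi(x_i)=F_ix_i'$ for two bases $(x_i)$, $(x'_i)$ and elements $F_i\in\A$.

Over $\Q[q,q^{-1}]$ the map $\psi$ is also diagonal in the power sum basis. For a prime factor $\pi$ of $a$, the only eigenvalue divisible by $\pi^p$ is that of $\sP_1^p$. Hence there is exactly one index $i(\pi)$ with $\pi^p\mid F_{i(\pi)}$, and $x_{i(\pi)}$ is proportional to $\sP_1^p$ modulo $\pi$. Likewise there is exactly one index $i(\sigma)$ with $\sigma\mid F_{i(\sigma)}$, and $x_{i(\sigma)}$ is proportional to $\sP_p$ modulo $\sigma$. All these vectors are unimodular, so the proportionality factors are units of $\A/(\pi)$ and $\A/(\sigma)$ respectively.

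Distinct basis vectors remain independent modulo any maximal ideal. So linked factors of $a$ have the same index, and $i(\pi)$ does not depend on $\pi$. Since $\sP_p\equiv\sP_1^p$ modulo $p$, this common index $i$ also equals $i(\sigma)$. In particular $a^p\mid F_i$.

In the power sum expansion of any element of $\A\otimes\Sym^p$, the coefficient of $\sP_p$ lies in $\frac1p\A$. Let $y/p$ be this coefficient for $x_i$. For $\psi(x_i)$ it is $a(q^p)y/p$. Therefore $a(q)^p\mid a(q^p)y$, and so $W\mid y$. But modulo $\sigma$, the element $y$ is $p$ times a unit.
\end{proof}

\begin{proof}[Proof of part \textup{(2)} of the Main Theorem]
In each type we give $p$ and $\sigma$ satisfying the hypotheses of Proposition \ref{prop:obstruction} and violating its conclusion. Let $\zeta$ be a root of $\sigma$.

\begin{enumerate}
\item[(a)] \emph{Type $D_n^{(1)}$ with $n\equiv1\pmod4$.} Here $a=(1+q^2)(1+q^{2n-2})$. Let $2^j$ be the exact power of $2$ dividing $2n-2$, so that $j\ge3$. Take $p=2$ and $\sigma=\Phi_{2^{j+2}}$. The polynomials $a(q)$ and $a(q^2)$ have no common root. Hence $W(\zeta)=\pm2\sqrt{-1}\,(1+\zeta^2)^2$. This does not divide $2$, because $1+\zeta^2$ is not a unit.

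\item[(b)] \emph{Type $D_n^{(1)}$ with $n\equiv3\pmod4$ and $n\ge7$.} Take an odd prime $p\mid n-1$ and $\sigma=\Phi_{4p}$, which is linked at $p$ to $\Phi_4$. Since $\Phi_{8p}\mid a$ and $a(q^p)$ is squarefree, we have $\Phi_{8p}\mid W$. As $\Phi_{8p}$ is linked to $\sigma$ at $2$, the number $W(\zeta)$ lies in a prime ideal above $2$. So it does not divide $p$.

\item[(c)] \emph{Type $E_6^{(1)}$.} Here $a=\Phi_3\Phi_6\Phi_{24}$ and $a(q^2)=\Phi_3\Phi_6\Phi_{12}\Phi_{48}$. Take $p=2$ and $\sigma=\Phi_{12}$. Then $\Phi_{24}^2\mid W$ and $\Phi_{24}(\zeta)=-2\zeta^4$, so $4\mid W(\zeta)$.

\item[(d)] \emph{Type $E_7^{(1)}$.} Here $a=\Phi_4\Phi_{36}$, $a(q^2)=\Phi_8\Phi_{72}$ and $a(q^3)=\Phi_4\Phi_{12}\Phi_{108}$. Take $p=3$ and $\sigma=\Phi_{12}$. Then $\Phi_{36}^3\mid W$ and $\Phi_{36}(\zeta)=3$, so $27\mid W(\zeta)$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
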